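\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\U}{\mathbb{U}}
\newcommand{\eps}{\epsilon}
\newcommand{\ov}{\overline}
\newcommand{\LF}{\mathcal{F}}
\newcommand{\LG}{\mathcal{G}}
\newcommand{\M}{\mathbf{M}}

\begin{document}

\title{A logarithmic correction for multiple Brownian non-intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that three packets of one, two and two planar Brownian paths reach distance $R$ without having a common point with a probability of order $R^{-2}\log R/\log\log R$. This disproves a conjecture of Klenke and M\"orters. We also give lower bounds for larger numbers of packets.
\end{abstract}

\section{Introduction}

This paper is about the probability that several families of planar Brownian paths have no point in common. We find its order of magnitude in the simplest case with three families for which the exponent is known, and the answer is not a power of the distance. Before stating the result, we recall what is known for two families, what is known for more, and what was expected.

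\begin{itemize}
\item
A \emph{packet} of size $n$ is the union of the traces of $n$ independent planar Brownian motions, started uniformly on the unit circle and stopped on the circle of radius $R$. Two independent packets of sizes $n_1$ and $n_2$ are disjoint with probability $R^{-\xi(n_1,n_2)+o(1)}$. Lawler \cite{L89} proved that $\xi(1,2)=2$. The other values, such as $\xi(2,2)=35/12$, were computed by Lawler, Schramm and Werner \cite{LSW2,LSW3}. The probability is in fact bounded above and below by constant multiples of $R^{-\xi(n_1,n_2)}$, see \cite{L96,LSWs}.

\item
Motivated by the multifractal analysis of intersection local times \cite{KM05}, Klenke and M\"orters \cite{KM09} considered $p\ge3$ independent packets of sizes $n_1\le\dots\le n_p$. Let $P_{n_1,\dots,n_p}(R)$ be the probability that no point belongs to all of them. They showed that $P_{n_1,\dots,n_p}(R)=R^{-\varsigma(n_1,\dots,n_p)+o(1)}$ for some positive and finite exponent. They determined this exponent for one family of cases:
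$$\varsigma(1,2,n_3,\dots,n_p)=2\qquad\text{when }2\le n_3\le\dots\le n_p .$$

\item
In the remarks that follow Theorem 1 of \cite{KM09}, they conjectured that there are no corrections to this power law: for all packet sizes,
\begin{equation}\label{conj}
\lim_{R\to\infty}R^{\varsigma(n_1,\dots,n_p)}\,P_{n_1,\dots,n_p}(R)\ \text{ exists and belongs to }(0,\infty).
\end{equation}
\end{itemize}

Our main result shows that \eqref{conj} is false and gives the correct order for the sizes $(1,2,2)$.

\begin{theorem}\label{main}
There exist positive constants $c$ and $C$ such that for all $R\ge 16$,
$$c\,\frac{\log R}{R^{2}\log\log R}\ \le\ P_{1,2,2}(R)\ \le\ C\,\frac{\log R}{R^{2}\log\log R}.$$
\end{theorem}

The lower bound extends to more packets, and each additional packet of size two contributes a further factor $\log R/\log\log R$. We state this in the next section.

\medbreak

Here is an informal explanation, which is not used in the proofs. The single path can avoid the first packet of size two, leaving the second one free, or it can do the opposite. Both strategies cost $R^{-2}$. It can also change strategy at some scale, but only if the free packet happens to be sparse there. The number of times that a Brownian path crosses successive annuli around a point is a critical branching process, which survives for $n$ generations with probability of order $1/n$. One therefore expects a renewal structure in which the gaps have a tail of order $1/n$. Over $N=\log R$ scales, such a structure has about $N/\log N$ renewals, and this is the factor in Theorem \ref{main}.

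\medbreak

Some comments are in order.
\begin{enumerate}
\item
To our knowledge, the best previous bounds were $cR^{-2}\le P_{1,2,2}(R)\le R^{-2+o(1)}$. The first comes from the case of two packets and the second from \cite{KM09}.

\item
The value $2$ is obtained in \cite{L89,KM09} by looking at the first point at which one path hits the others. We start from the same idea (Lemma \ref{first} is an up-to-constants version of the estimate in \cite{KM09}). The new step is to turn it into a renewal relation, by summing over the points at which the single path starts a new stretch of intersections. The summation that then produces $N/\log N$ is of the kind used by Dvoretzky and Erd\H os \cite{DE} for the range of the planar random walk.

\item
No separation lemma is needed. The only exponent that we take from the literature is $\xi(2,2)=35/12$, and it is used only for the upper bound.

\item
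The paper \cite{KM09} also contains a conjecture on the values of the exponents $\varsigma$. Our results have no bearing on that one.
\end{enumerate}

\section{Preliminaries}

In this section we collect some estimates on Brownian excursions and on intersections, and we then state the general lower bound, Theorem \ref{main2}.

We write $D(z,r)$ for the open disc of centre $z$ and radius $r$, and we put $D_r=D(0,r)$ and $\U=D_1$. Paths are identified with their traces. The notation $f\lesssim g$ means that $f\le Cg$, and $f\asymp g$ means that $f\lesssim g\lesssim f$. Constants can change from line to line. They depend only on the number of packets, unless we say otherwise.

\subsection{Excursions and Green's functions}

Let $\mu$ be the Brownian excursion measure in $\U$. It is the limit as $\eps\to0$ of $1/\eps$ times the law of a Brownian motion started uniformly on $\partial D_{e^{-\eps}}$ and stopped on $\partial\U$. Let $\sigma_r$ be the hitting time of $\partial D_r$. We use the following standard facts (see \cite{LW} and \cite[Chapter 5]{Lbook}).
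\begin{itemize}
\item Up to time change, $\mu$ is invariant under the M\"obius automorphisms of $\U$.
\item One has $\mu(\sigma_r<\infty)=1/\log(1/r)$. After $\sigma_r$, the excursion evolves as a Brownian motion stopped on $\partial \U$.
\item Let $r<1/2$. Reverse the part of the excursion up to $\sigma_r$, and keep what comes after the first visit of the reversed path to $\partial D_{2r}$. This is distributed according to $1/\log2$ times the law of a Brownian motion started uniformly on $\partial D_{2r}$, restricted to the event that it hits $\partial\U$ before $\partial D_r$.
\end{itemize}

Let $K$ be a compact subset of $\U$. We denote by $Z_K(z)$ the probability that a Brownian motion started at $z$ reaches $\partial\U$ without meeting $K$, and by $\ov Z_r(K)$ the average of $Z_K$ over $\partial D_r$. Let $\nu_{K,r}$ be the distribution of the position at time $\sigma_r$ under $\mu$, restricted to the excursions that have not met $K$ by then. Let $e_r(K)$ be its total mass. The third fact above gives
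\begin{equation}\label{rev}
e_r(K)\le \ov Z_{2r}(K)/\log2 .
\end{equation}

Let $G_K$ be the Green's function of $\U\setminus K$, normalized so that $G_K(y,z)\sim\log(1/|y-z|)$ near the diagonal. Then
\begin{equation}\label{green}
Z_K(z)=\int G_K(y,z)\,\nu_{K,r}(dy)\qquad\text{for }z\in\ov{D_r}\setminus K .
\end{equation}
Indeed, the average of $G_\emptyset(\cdot,z')$ over $\partial D_{e^{-\eps}}$ equals $\eps$ whenever $|z'|<e^{-\eps}$. Hence the average of $G_K(\cdot,z)$ over this circle equals $\eps Z_K(z)$ for small $\eps$, and \eqref{green} follows from the strong Markov property at $\sigma_r$.

We also use the M\"obius invariant metric $\delta(y,z)=|y-z|/|1-\bar yz|$ on $\U$, with the convention $\delta(z,\emptyset)=1$. For $z\notin K$, define $\rho_K(z)$ by
$$\log\rho_K(z)=\lim_{y\to z}\big(G_K(y,z)+\log\delta(y,z)\big).$$
This quantity is M\"obius invariant. By monotonicity of the Green's function in the domain, $\delta(z,K)\le\rho_K(z)\le1$.

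\begin{lemma}\label{killed}
Let $s\le1/3$. Suppose that from every point of $\partial D_{2s}$, Brownian motion hits $K$ before $\partial D_{3s}$ with probability at least $a>0$. Then $\ov Z_s(K)\lesssim e_s(K)/a$, and $\rho_K(z)\le s\,e^{C/a}$ for all $z\in\ov{D_s}\setminus K$.
\end{lemma}

\begin{proof}
Fix such a $z$ and let $g$ be the supremum of $G_K(\cdot,z)$ on $\partial D_{2s}$. Then $G_K(\cdot,z)\le g$ outside $D_{2s}$. For $y\in D_{3s}$, the strong Markov property gives
$$G_K(y,z)\le\log\frac{6s}{|y-z|}+g\,P_y(\text{hit $\partial D_{3s}$ before $K$}).$$
Taking $|y|=2s$ yields $g\le\log6+(1-a)g$, so that $g\le(\log 6)/a$. The bound on $\rho_K(z)$ follows by letting $y\to z$. The bound on $\ov Z_s(K)$ follows by averaging \eqref{green} over $z\in\partial D_s$.
\end{proof}

\subsection{Crossing numbers}\label{Scross}

Consider an excursion $B$ and $r\le1/2$. Let $S_1$ be its hitting time of $\partial D_{r/2}$, let $T_1$ be its next visit to $\partial D_r$, let $S_2$ be its next visit to $\partial D_{r/2}$, and so on. We denote by $N_r(B)$ the number of finite $S_i$. The paths $B[S_i,T_i]$ are the \emph{inner pieces} at radius $r$, and the remaining parts of $B$ are the \emph{outer pieces}.

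Given $N_r(B)$ and the outer pieces, the inner pieces are independent Brownian motions in $D_r$, conditioned on their exit points. At a stopping time at which such a piece lies in $\ov{D_{3r/4}}$, its density with respect to unconditioned Brownian motion is a ratio of Poisson kernels. This density therefore lies between two universal positive constants. We will use this remark repeatedly.

\begin{lemma}\label{cross}
For every compact set $K\subset\U\setminus D_r$,
\begin{align}
\mu\big[N_r(B)\,;\,B\cap K=\emptyset\big]&\asymp Z_K(0)^2,\label{F1}\\
\mu\big(N_r(B)\ge1,\ B\cap K=\emptyset\big)&\asymp\frac{Z_K(0)^2}{1+\log(\rho_K(0)/r)}.\label{F2}
\end{align}
\end{lemma}

\begin{proof}
By Harnack's inequality, $Z_K\asymp Z_K(0)$ on $\partial D_{r/2}$. Let $m_i$ be the measure of the event that $S_i$ is finite and that $K$ has not been hit by then. By the strong Markov property, the two left-hand sides are comparable to $Z_K(0)\sum_im_i$ and to $Z_K(0)m_1$ respectively.

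The Green's function of $D_r$ with pole at $0$ equals $\log 2$ on $\partial D_{r/2}$. Decomposing $G_K(\cdot,0)$ according to the successive inner pieces, we deduce from \eqref{green} that $Z_K(0)=(\log2)\sum_im_i$. This proves \eqref{F1}.

The function $G_K(y,0)-\log(r/|y|)$ is non-negative and harmonic in $D_r$, and its value at $0$ is $\log(\rho_K(0)/r)$. Thus $G_K(\cdot,0)\asymp1+\log(\rho_K(0)/r)$ on $\partial D_{r/2}$. Now \eqref{green} gives $Z_K(0)\asymp(1+\log(\rho_K(0)/r))m_1$, which proves \eqref{F2}.
\end{proof}

Formula \eqref{F1} says that an excursion weighted by $N_r$ can be replaced by two Brownian motions started at the origin, or equivalently started uniformly on $\partial D_r$.

\subsection{Intersections on a curve}

The next lemma is a classical second-moment estimate (see \cite{FS} for general results of this type). We include the argument because we need uniformity.

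\begin{lemma}\label{meet}
Let $\Gamma$ be a connected compact subset of $\ov{D_1}$ of diameter at least $1/5$. Let $X_1,\dots,X_k$ be independent Brownian motions started in $\ov{D_1}$ and stopped on $\partial D_{6/5}$. Then $\Gamma\cap X_1\cap\dots\cap X_k\ne\emptyset$ with probability at least $c_k>0$.
\end{lemma}

\begin{proof}
Some orthogonal projection of $\Gamma$ contains an interval of length $1/5$. By lifting the uniform measure on this interval, we get a probability measure $\lambda$ on $\Gamma$ with $\lambda(D(z,s))\le10s$ for all $z$ and $s$. Put $\ell(z,w)=\log(4/|z-w|)$ and $L=\log(1/\eps)$, with $\eps$ small.

A Brownian motion started at $x$ comes within $\eps$ of $z\in\Gamma$ with probability between $c/L$ and $C\ell(x,z)/L$. By the strong Markov property, it comes within $\eps$ of both $z$ and $w$ with probability at most $C\ell(z,w)(\ell(x,z)+\ell(x,w))/L^2$.

Let $Y$ be $L^k$ times the $\lambda$-measure of the set of points that are within $\eps$ of all $k$ paths. Every power of $\ell(\cdot,w)$ has a $\lambda$-integral that is bounded uniformly in $w\in\ov{D_1}$. Hence $E[Y]\ge c$ and, by H\"older's inequality, $E[Y^2]\le C$. It follows that $P(Y>0)\ge c^2/C$. We conclude by compactness, letting $\eps\to0$.
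\end{proof}

\begin{lemma}\label{thick}
Let $\Gamma$ be a path from $w$ to $\partial D(w,s)$, and let $X$ be a Brownian motion started at $w$ and stopped on $\partial D(w,s)$. For each $n\ge1$, the following holds outside an event of probability at most $e^{-cn}$. From every point of $D(w,4^{-n-1}s)$, an independent Brownian motion hits $X\cap\Gamma$ before leaving $D(w,s)$ with probability at least $c$.
\end{lemma}

\begin{proof}
For $1\le i\le n$, put $s_i=4^{-i}s$. Let $\Gamma_i$ be a subpath of $\Gamma$ that crosses the annulus $\{s_i/2\le|z-w|\le s_i\}$ and stays in it. Let $X_i$ be the part of $X$ between its hitting times of $\partial D(w,s_i)$ and $\partial D(w,6s_i/5)$. Let $u_i(z)$ be the probability that an independent Brownian motion from $z$ hits $X_i\cap\Gamma_i$ before $\partial D(w,6s_i/5)$.

By Lemma \ref{meet}, the conditional expectation of $u_i(w)$, given what $X$ did before $X_i$, is at least $c_2$. Therefore $u_i(w)\ge c_2/2$ with conditional probability at least $c_2/2$. Outside an event of probability $(1-c_2/2)^n$, this happens for some $i$. Since $u_i$ is harmonic in $D(w,s_i/2)$, Harnack's inequality completes the proof.
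\end{proof}

\subsection{Main statement}

Fix an integer $q\ge2$. We abbreviate by $p_q(R)$ the probability $P_{1,2,\dots,2}(R)$ for one packet of size one and $q$ packets of size two.

\begin{theorem}\label{main2}
There exists $c>0$ such that for all $R\ge16$,
$$p_q(R)\ge\frac c{R^2}\left(\frac{\log R}{\log\log R}\right)^{q-1}.$$
\end{theorem}

Adding a packet can only increase the probability that there is no common point. The same bound therefore holds for all sizes $(1,2,n_3,\dots,n_p)$ in which $2$ occurs $q$ times. Since the exponent is $2$ in all these cases, \eqref{conj} fails whenever $n_1=1$ and $n_2=n_3=2$.

Let us introduce the quantities that we will actually estimate. Let $(W,B_1,\dots,B_q)$ be sampled from $\M=\mu^{\otimes(q+1)}$. From now on, $\sigma_r$ always refers to $W$. For $r\le1/2$, define the event
$$E_r=\big\{\sigma_r<\infty,\ \ W[0,\sigma_r]\cap B_1\cap\dots\cap B_q=\emptyset,\ \ N_r(B_i)\ge1\text{ for all }i\big\}$$
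and, for $0\le j\le q$,
$$Q_j(r)=\M\big[N_r(B_1)\cdots N_r(B_j)\,;\,E_r\big].$$
These numbers increase with $j$. They are bounded, by \eqref{F1} with $K=\emptyset$. We put $r_0=10^{-3}$, and for $r\le r_0$ we define the decreasing function
$$\varphi(r)=\frac{\log(1/r)}{\log\log(1/r)}.$$

\section{From excursions to packets}

Theorems \ref{main} and \ref{main2} follow from the next two lemmas. Bounded values of $R$ need no separate argument, because $p_q$ is decreasing and at most $1$.

\begin{lemma}\label{firstpart}
For $r\le r_0$, one has $Q_q(r)\gtrsim r^2\varphi(r)^{q-1}$. When $q=2$, one also has $Q_2(r)\lesssim r^2\varphi(r)$.
\end{lemma}

\begin{lemma}\label{secondpart}
For $r\le r_0$, one has $p_q(1/(2r))\gtrsim Q_q(r)$. When $q=2$, the upper bound of Lemma \ref{firstpart} implies that $p_2(1/r)\lesssim r^2\varphi(r)$.
\end{lemma}

Lemma \ref{firstpart} is the heart of the matter and is proved in the next section. Here we prove Lemma \ref{secondpart}.

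\medbreak

Consider $q$ packets of size two, started uniformly on $\partial D_r$ and stopped on $\partial\U$, and let $I_r$ be their intersection. For $s>r$, we realize $I_s$ by keeping the parts of the same paths after their hitting times of $\partial D_s$, so that $I_s\subset I_r$. By scaling, $p_q(1/r)=E[\ov Z_r(I_r)]$.

The path $W[0,\sigma_r]$ does not enter $D_r$. We can therefore apply \eqref{F1} to $B_1,\dots,B_q$ in turn, each time with $K$ equal to the intersection of $W[0,\sigma_r]$ with the other $q-1$ sets. This gives
\begin{equation}\label{Qe}
Q_q(r)\asymp E[e_r(I_r)].
\end{equation}
By \eqref{rev}, we have $e_r(I_r)\le e_r(I_{2r})\lesssim\ov Z_{2r}(I_{2r})$. The first claim follows.

\medbreak

Now let $q=2$. We have to check that the returns of the single path to the neighbourhood of its starting circle do not produce another logarithm.

Let $L>2$ be a large constant and put $r_i=rL^i$. Consider the parts of the four paths between their hitting times of $\partial D_{2r_i}$ and $\partial D_{r_{i+1}}$. They form two packets, whose intersection we call $J_i$. We say that $i$ is \emph{good} if the assumption of Lemma \ref{killed} holds for $K=J_i$ and $s=2r_{i+1}$, with a constant $a$ to be chosen.

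The probability that $J_i$ is empty is $L^{-35/12+o(1)}$ as $L\to\infty$, by \cite{LSW2,LSW3}. If $J_i$ is not empty, then it is almost surely non-polar. To see this, apply Lemma \ref{thick} at the first time at which a path of one packet hits a path of the other, and let $n\to\infty$. We can thus fix $L$, and then $a>0$, so that $i$ fails to be good with probability at most $3^{-4}L^{-5/2}$. By scaling, these choices do not depend on $r$ or $i$.

Given the four paths up to their hitting times of some circle, their hitting points on the circle of twice the radius have a joint density at most $3^4$ with respect to the uniform law. Hence the probability that none of $0,\dots,i-1$ is good is at most $L^{-5i/2}$.

If $i$ is good and $s=2r_{i+1}\le r_0$, then the strong Markov property and Lemma \ref{killed} show that
$$\ov Z_r(I_r)\le\ov Z_s(I_r)\lesssim e_s(I_r)\le e_s(I_s).$$
Let $i_*$ be the first $i\ge 0$ such that $2r_{i+1}>r_0$. We decompose according to the first good index, and we use the density bound once more for the starting points of the paths that define $I_s$. Together with \eqref{Qe}, this yields
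$$p_2(1/r)\lesssim L^{-5i_*/2}+\sum_{i<i_*}L^{-5i/2}Q_2(2rL^{i+1})\lesssim r^{5/2}+r^2\varphi(r)\sum_{i\ge0}L^{-i/2}.$$
This completes the proof of Lemma \ref{secondpart}.

\section{Proof of Lemma \ref{firstpart}}

We first show that $Q_0(r)\asymp r^2$. We then relate the numbers $Q_j$ to sums over certain intersection points of $W$, and finally we sum these relations over the scales.

Throughout, $\LF_r$ is the $\sigma$-field generated by $W[0,\sigma_r]$, the numbers $N_r(B_i)$ and the outer pieces of all the $B_i$ at radius $r$. The event $E_r$ belongs to $\LF_r$, because $W[0,\sigma_r]$ does not enter $D_r$.

We will also use the fact that a M\"obius invariant measure on $\U$ which is finite on some disc is a multiple of the hyperbolic area $A$. Note that $A(D_s)\asymp s^2$ for $s\le1/2$.

\subsection{The first common point}

\begin{lemma}\label{first}
For $r\le1/4$, one has $Q_0(r)\asymp r^2$.
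\end{lemma}

\begin{proof}
Let $\tau$ be the first time at which $W$ is in $B_1\cap\dots\cap B_q$. The distribution of $W_\tau$ under $\M(\,\cdot\,;\tau<\infty)$ is a M\"obius invariant measure on $\U$. It is finite on $D_{1/2}$, since all the excursions have to visit this disc. It is not zero, by Lemma \ref{meet}. It is therefore a positive multiple of $A$. Since $W_\tau\in D_{r/2}$ implies $E_r$, we get $Q_0(r)\gtrsim r^2$.

Conversely, condition on $\LF_r$ and suppose that $E_r$ holds. With a probability bounded from below, $W$ then reaches $\partial D_{r/4}$ before $\partial D_{2r}$. In that case it contains a subpath $\Gamma\subset\ov{D_{r/2}}$ of diameter at least $r/4$, traced before $\sigma_{r/4}$. By Lemma \ref{meet}, the first inner pieces of $B_1,\dots,B_q$ have a common point on $\Gamma$ with a probability bounded from below. If all this happens, then $W_\tau\in D_{2r}$. Hence $Q_0(r)\lesssim A(D_{2r})\lesssim r^2$.
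\end{proof}

\subsection{One of the excursions leaves some room}

For $m\ge2$, define the events
$$\LG_i=\big\{N_r(B_i)\le m\ \text{ and }\ B_i\cap D(W_{\sigma_r},r/m)=\emptyset\big\},\qquad1\le i\le q.$$

\begin{lemma}\label{room}
One can choose $m$ so that for all $r\le r_0$ and $0\le j\le q$,
$$\M\big[N_r(B_1)\cdots N_r(B_j)\,;\,E_r\setminus(\LG_1\cup\dots\cup\LG_q)\big]\le\frac1{32}\,Q_j(4r).$$
\end{lemma}

\begin{proof}
Note that $E_r\subset E_{4r}$. We condition on $\LF_{4r}$, suppose that $E_{4r}$ holds, and write $n_i=N_{4r}(B_i)$. Each $N_r(B_i)$ is a sum of $n_i$ independent contributions, one for each inner piece at radius $4r$. These have uniformly exponential tails, by the remark in Subsection \ref{Scross}. The conditional second moment of $N_r(B_1)\cdots N_r(B_j)$ is therefore at most $C(n_1\cdots n_j)^2$. By the Cauchy--Schwarz inequality, it suffices to make the conditional probability of $E_r\setminus\bigcup_i\LG_i$ uniformly small. Let $k$ be a large integer.

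Suppose first that $n_i\ge k$ for all $i$. If $\sigma_r<\infty$, then $W[0,\sigma_r]$ contains a subpath $\Gamma\subset\ov{D_{2r}}$ of diameter at least $r$. We can form $k$ independent groups, each made of one inner piece of every $B_i$. Applying Lemma \ref{meet} to each group, we see that $E_r$ has conditional probability at most $(1-c)^k$.

Suppose now that $n_i<k$ for some $i$. Then $N_r(B_i)>m$ has conditional probability at most $Ck/m$. The disc $D(W_{\sigma_r},r/m)$ can be visited only by the inner pieces of $B_i$, and these are conditionally independent of $W$. Each of them starts at distance at least $r$ from its centre, and so visits it with probability at most $C/\log m$. Thus $\LG_i$ fails with conditional probability at most $Ck/\log m$.

It remains to choose first $k$ and then $m$ large enough.
\end{proof}

This value of $m$ is now fixed, and constants may depend on it. By symmetry, we can always arrange that the excursion which leaves room is the last one. More precisely, for $1\le j\le q-1$,
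\begin{equation}\label{swap1}
Q_{j-1}(r)\le\tfrac1{32}Q_{j-1}(4r)+qm\,\M\big[N_r(B_1)\cdots N_r(B_{j-1})\,;\,E_r\cap\LG_q\big].
\end{equation}
Indeed, the contribution of $\LG_i$ for $i\ge j$ equals that of $\LG_q$. For $i<j$, we bound $N_r(B_i)$ by $mN_r(B_q)$ on $E_r\cap\LG_i$ and then exchange $B_i$ and $B_q$. In the same way, when $q=2$,
\begin{equation}\label{swap2}
Q_2(r)\le\tfrac1{32}Q_2(4r)+2m\,\M\big[N_r(B_1)\,;\,E_r\cap\LG_2\big].
\end{equation}

\subsection{Fresh points}

Fix $j\in\{1,\dots,q-1\}$ and put $\Lambda=B_{j+1}\cap\dots\cap B_q$. We write $\M'$ for the product of excursion measures that governs $(W,B_{j+1},\dots,B_q)$. Let $K_t$ be the closure of $W[0,t)\cap\Lambda$. Almost everywhere, it is a compact subset of $\U$. We say that a time $t$ is \emph{fresh} if $W_t\in\Lambda\setminus K_t$, and we then put
$$d_t=\delta(W_t,K_t)>0 .$$
There is at most one fresh time $t$ with $d_t\ge s$ and $W_t\in D_{s/4}$. Indeed, if $t<t'$ were two such times, then $W_t\in K_{t'}$, and hence $d_{t'}<s/2$.

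For a compact set $K\subset\U$, let $V_K(z)$ be the probability that $j$ independent packets of size two, started at $z$ and stopped on $\partial\U$, have no common point in $K$. When $j=1$, this is $Z_K(z)^2$. Suppose that $K\cap D_r=\emptyset$. By comparing the exit distributions of the $2j$ paths from $D_r$, we see that $V_K(z)\asymp V_K(0)$ for $|z|\le\theta r$, with constants that depend on $\theta<1$. Let $F=\{K\cap B_1\cap\dots\cap B_j=\emptyset\}$. Applying Lemma \ref{cross} to $B_j,B_{j-1},\dots,B_1$ in turn, we get
\begin{align}
\mu^{\otimes j}\big[N_r(B_1)\cdots N_r(B_j)\,;\,F\big]&\asymp V_K(0),\label{V1}\\
\mu^{\otimes j}\big[N_r(B_1)\cdots N_r(B_{j-1})\,;\,F,\ N_r(B_j)\ge1\big]&\lesssim\frac{V_K(0)}{1+\log(\delta(0,K)/r)}.\label{V2}
\end{align}

To each fresh time we attach the weight $V_t=V_{K_t}(W_t)$. Suppose that $f_t$ is a bounded non-negative M\"obius invariant quantity, which vanishes when $d_t$ is smaller than some $s>0$. Then there is a finite number $\langle f\rangle$ such that, for all Borel sets $O\subset\U$,
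$$\M'\Big[\sum_{t\text{ fresh}}f_t\,1_{W_t\in O}\Big]=\langle f\rangle\,A(O).$$
We define
$$U_j(s)=\big\langle V\,1_{d\ge s}\big\rangle\qquad\text{and}\qquad S_j(s)=\Big\langle\frac{V\,1_{d\ge s}}{1+\log(d/s)}\Big\rangle .$$

\begin{lemma}\label{fresh}
For $r\le r_0$ and $1\le j\le q-1$,
\begin{align}
r^2\,U_j(2r)&\lesssim Q_j(r),\label{a}\\
Q_{j-1}(r)&\le\tfrac1{32}Q_{j-1}(4r)+Cr^2S_j(r/(8m)).\label{b}
\end{align}
When $q=2$, one also has
\begin{equation}\label{c}
Q_2(r)\le\tfrac1{32}Q_2(4r)+Cr^2U_1(r/(8m)).
\end{equation}
\end{lemma}

\begin{proof}
In this proof, $K=W[0,\sigma_r]\cap\Lambda$.

Suppose that $t$ is the fresh time with $d_t\ge2r$ and $W_t\in D_{r/2}$. Then $K\subset K_t$, the set $K_t$ does not meet $D_{3r/2}$, and $N_r(B_i)\ge1$ for all $i>j$. In particular, $V_t\lesssim V_{K_t}(0)\le V_K(0)$. Integrating with respect to $\M'$ and using \eqref{V1}, we obtain \eqref{a}.

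For the other two inequalities, we have to create a fresh time. Let $\Omega$ be the event that $\sigma_r<\infty$, that $N_r(B_i)\ge1$ for all $i>j$, and that $B_q$ does not meet $D(W_{\sigma_r},r/m)$. We condition on $W[0,\sigma_r]$, on the whole of $B_q$, and on the crossing numbers and outer pieces of $B_{j+1},\dots,B_{q-1}$. This determines $\Omega$ and $K$. Put $r'=(1-1/(4m))r$. On $\Omega$, the following two things happen with a conditional probability that is bounded from below.
\begin{itemize}
\item After $\sigma_r$, the path $W$ reaches $\partial D_{r/2}$ without leaving $D(W_{\sigma_r},r/m)\cup D_{r'}$.
\item It then hits $\Lambda$ before leaving $D_{3r/4}$. Here we apply Lemma \ref{meet} to $W$ and to the first inner pieces of $B_{j+1},\dots,B_{q-1}$. For $\Gamma$ we take a subpath of $B_q$ that crosses the annulus $\{r/2\le|z|\le5r/8\}$ and stays in it.
\end{itemize}
In that case, let $t$ be the first time after $\sigma_r$ at which $W$ is in $\Lambda$. Since $\Lambda\subset B_q$, we have $W_t\in D_{r'}$. Moreover, $K_t=K$, and this set does not meet $D_r$. It follows that $t$ is fresh and that
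$$V_t\asymp V_K(0),\qquad\frac r{8m}\le d_t\le r+\delta(0,K)\le2\,\delta(0,K).$$
The last bound implies that $1+\log(8md_t/r)\lesssim1+\log(\delta(0,K)/r)$. Consequently,
$$\M'\big[V_K(0);\Omega\big]\lesssim r^2U_j(r/(8m)),\qquad\M'\Big[\frac{V_K(0)}{1+\log(\delta(0,K)/r)};\Omega\Big]\lesssim r^2S_j(r/(8m)).$$
We have $E_r\cap\LG_q\subset\Omega$. Inequality \eqref{b} now follows from \eqref{swap1} and \eqref{V2}, and \eqref{c} follows from \eqref{swap2} and \eqref{V1}.
\end{proof}

\subsection{The lower bound}

We prove by induction on $j\in\{0,\dots,q-1\}$ that
\begin{equation}\label{ind}
Q_j(r)\gtrsim r^2\varphi(r)^j\qquad\text{for }r\le r_0.
\end{equation}
Since $Q_q\ge Q_{q-1}$, this gives the first part of Lemma \ref{firstpart}. The case $j=0$ is Lemma \ref{first}. Because $Q_j\ge Q_0$, it is enough to establish \eqref{ind} for all sufficiently small $r$.

Suppose that \eqref{ind} holds for $j-1$. Put $a_n=4^{-n}r_0$, $s_n=a_n/(8m)$ and $y_n=Q_{j-1}(a_n)/a_n^2$. Then \eqref{b} reads $y_n\le y_{n-1}/2+CS_j(s_n)$. Summing over $n$ gives
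$$\sum_{n=1}^Ny_n\le y_0+2C\sum_{n=1}^NS_j(s_n).$$
For each $d$ and each $N\ge2$,
$$\sum_{n=1}^N\frac{1_{d\ge s_n}}{1+\log(d/s_n)}\le1_{d\ge s_N}\sum_{i=0}^{N-1}\frac1{1+i\log4}\lesssim1_{d\ge s_N}\log N .$$
On the other hand, $\sum_{n\le N}y_n\gtrsim N(N/\log N)^{j-1}$ by the induction hypothesis. Hence $U_j(s_N)\gtrsim(N/\log N)^j$ for large $N$. As $U_j$ is monotone, we get $U_j(s)\gtrsim\varphi(s)^j$ for all small $s$. Together with \eqref{a}, this proves \eqref{ind}.

\subsection{The upper bound}

We now take $q=2$ and $j=1$, so that $\Lambda=B_2$ is a curve. For a fresh time $t$, put $\rho_t=\rho_{K_t}(W_t)\in[d_t,1]$. In order to reverse the previous summation, we need to know that $\rho_t$ is rarely much larger than $d_t$.

\begin{lemma}\label{upper}
For all $s\le r_0$ and $H\ge0$,
$$\Big\langle\frac{V\,1_{d\ge s}}{1+\log(\rho/s)}\Big\rangle\lesssim1\qquad\text{and}\qquad\Big\langle\frac{V\,1_{s\le d<3s}\,1_{\rho\ge se^H}}{1+\log(\rho/s)}\Big\rangle\lesssim e^{-cH}.$$
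\end{lemma}

\begin{proof}
Let $t$ be the fresh time with $d_t\ge s$ and $W_t\in D_{s/4}$, if it exists. By \eqref{F2} and M\"obius invariance, $V_t/(1+\log(\rho_t/s))$ is comparable to the $\mu$-measure of the excursions $B_1$ that avoid $K_t$ and come within $\delta$-distance $s/2$ of $W_t$. For any such $B_1$, the event $E_{8s}$ holds. The first quantity is therefore at most a constant times $Q_0(8s)/A(D_{s/4})$, which is bounded by Lemma \ref{first}.

For the second quantity, let $\theta$ be the first time at which $W$ is in $B_2\cap\ov{D_{4s}}$, and put $w=W_\theta$. Let $\theta'$ be the first time after $\theta$ at which $W$ leaves $D(w,s/2)$, and put $K'=W[\theta,\theta']\cap B_2$. On $\{\theta<\infty\}$, the event $E_{8s}$ is determined by $B_1$, $B_2$ and $W[0,\theta]$. We condition on these and apply Lemma \ref{thick}. Outside a subset of $E_{8s}$ of measure at most $e^{-cn}Q_0(8s)$, Brownian motion started anywhere in $D(w,4^{-n-1}s/2)$ hits $K'$ before leaving $D(w,s/2)$ with probability at least $c$. From any point of $\partial D_{10s}$, this small disc is reached before $\partial D_{15s}$ with probability at least $c/n$. Thus $K'$ satisfies the assumption of Lemma \ref{killed} at radius $5s$, with $a\ge c/n$.

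Suppose now that the fresh time $t$ above satisfies $d_t<3s$. Then $K_t$ meets $D_{4s}$, so that $\theta<t$ and $w\in K_t$. It follows that $\delta(w,W_t)\ge s$, and hence that $|w-W_t|>s/2$. Therefore $\theta'<t$ and $K'\subset K_t$. Outside the exceptional set, Lemma \ref{killed} now gives $\rho_t<se^{Cn}$.

When $H\ge C$, we take $n=\lfloor H/C\rfloor$. Only the exceptional set then contributes to the second quantity, which is thus at most a constant times $e^{-cn}$. When $H<C$, the first bound suffices.
\end{proof}

Let $N$ be a large integer. For $7\le k\le N$, say that a fresh time is of class $k$ if $e^{-k}\le d_t<e^{-k+1}$. Call it \emph{regular} if in addition $\rho_t<e^{-k+\sqrt N}$.

Since $\rho_t\le1$, we have $1+\log(\rho_t/e^{-k})\le1+N$. By the second part of Lemma \ref{upper}, the total contribution to $U_1(e^{-N})$ of the irregular times of all classes is at most $CN^2e^{-c\sqrt N}$, which is bounded. The times with $d_t\ge e^{-6}$ contribute a finite constant.

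For a regular time of class $k$,
$$\sum_{n=7}^{2N}\frac{1_{d_t\ge e^{-n}}}{1+\log(\rho_t/e^{-n})}\ \ge\ \sum_{i=0}^{N}\frac1{1+\sqrt N+i}\ \ge\ \frac12\log N .$$
We sum the first part of Lemma \ref{upper} over $s=e^{-n}$ for $7\le n\le2N$. This shows that the regular times contribute at most $CN/\log N$ to $U_1(e^{-N})$. Altogether, $U_1(s)\lesssim\varphi(s)$ for $s\le r_0$.

Finally, put $y(r)=Q_2(r)/r^2$. By \eqref{c}, we have $y(r)\le y(4r)/2+C\varphi(r)$ for $r\le r_0$. The function $\varphi$ is decreasing and $y$ is bounded on $[r_0,4r_0]$, so iterating gives $y(r)\lesssim\varphi(r)$. This completes the proof of Lemma \ref{firstpart}, and with it the proofs of Theorems \ref{main} and \ref{main2}.

\medbreak

We end with two questions that the above arguments leave open.
\begin{itemize}
\item We expect the bound of Theorem \ref{main2} to be sharp for every $q$, but we have proved this only for $q=2$. Our upper bound relies on Lemma \ref{thick}, which concerns intersections with a curve. For $q\ge3$, one would need a version in which the curve is replaced by an intersection of several Brownian paths.
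\item It is natural to ask whether $R^2P_{1,2,2}(R)\log\log R/\log R$ converges as $R\to\infty$. This would be the corrected form of \eqref{conj} for these packet sizes.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{DE}
Aryeh Dvoretzky and Paul Erd\H os.
\newblock Some problems on random walk in space.
\newblock In {\em Proc. Second Berkeley Symposium on Mathematical Statistics and Probability}, 353--367, 1951.

\bibitem{FS}
Patrick J. Fitzsimmons and Thomas S. Salisbury.
\newblock Capacity and energy for multiparameter Markov processes.
\newblock {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 25:325--350, 1989.

\bibitem{KM05}
Achim Klenke and Peter M\"orters.
\newblock The multifractal spectrum of Brownian intersection local times.
\newblock {\em Ann. Probab.}, 33:1255--1301, 2005.

\bibitem{KM09}
Achim Klenke and Peter M\"orters.
\newblock Multiple intersection exponents for planar Brownian motion.
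\newblock {\em J. Stat. Phys.}, 136:373--397, 2009. arXiv:0812.0131.

\bibitem{L89}
Gregory F. Lawler.
\newblock Intersections of random walks with random sets.
\newblock {\em Israel J. Math.}, 65:113--132, 1989.

\bibitem{L96}
Gregory F. Lawler.
\newblock Hausdorff dimension of cut points for Brownian motion.
\newblock {\em Electron. J. Probab.}, 1, paper no. 2, 1996.

\bibitem{Lbook}
Gregory F. Lawler.
\newblock {\em Conformally invariant processes in the plane}.
\newblock American Mathematical Society, 2005.

\bibitem{LSW2}
Gregory F. Lawler, Oded Schramm and Wendelin Werner.
\newblock Values of Brownian intersection exponents II: Plane exponents.
\newblock {\em Acta Math.}, 187:275--308, 2001.

\bibitem{LSW3}
Gregory F. Lawler, Oded Schramm and Wendelin Werner.
\newblock Values of Brownian intersection exponents III: Two-sided exponents.
\newblock {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 38:109--123, 2002.

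\bibitem{LSWs}
Gregory F. Lawler, Oded Schramm and Wendelin Werner.
\newblock Sharp estimates for Brownian non-intersection probabilities.
\newblock In {\em In and out of equilibrium}, Progr. Probab. 51, 113--131, Birkh\"auser, 2002.

\bibitem{LW}
Gregory F. Lawler and Wendelin Werner.
\newblock Universality for conformally invariant intersection exponents.
\newblock {\em J. Eur. Math. Soc.}, 2:291--328, 2000.

\end{thebibliography}
\end{document}
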